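\documentclass[12pt]{amsart}
\usepackage{amsthm,amsfonts,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{subsection}

\theoremstyle{plain}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{thm}[subsection]{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[subsection]{Remark}
\newtheorem{ex}[subsection]{Example}
\swapnumbers
\newtheorem{pfModel}[subsection]{Proof of Theorem~\ref{thmModel}}
\newtheorem{pfMain}[subsection]{Proof of Theorem~\ref{thmMain}}

\newcommand{\mC}{\mathbb{C}}
\newcommand{\mN}{\mathbb{N}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\gl}{\mathfrak{gl}}
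\newcommand{\cO}{\mathcal{O}}
\newcommand{\oa}{\bar{0}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\soc}{\operatorname{soc}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\tors}{\operatorname{tors}}

\title[Socles of Verma supermodules]{The socle of Verma modules for the general linear superalgebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the socle of every Verma module for $\gl(m|n)$, for an arbitrary Borel subalgebra and an arbitrary highest weight, and we describe its Whittaker coinvariants explicitly as a module over a truncated shifted Yangian. This answers Questions~1.3 and~1.4 in [arXiv:2603.01390]. The Borel subalgebra and the weight define a collection of lattice paths, and each path yields a partition by a cancellation rule. The multiplicities in the socle are dimensions of invariants in exterior powers of nilpotent operators with these partitions as Jordan types. We deduce a criterion for the socle to be simple, and find that the multiplicities can grow exponentially with the rank.
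\end{abstract}

\maketitle

\section{Introduction}

\subsection{} One of the first facts about Verma modules for a reductive Lie algebra is that they have a simple socle, which is again a Verma module, see \cite[Chapter~4]{Humphreys}. This is what makes homomorphisms between Verma modules unique up to a scalar. The proof uses that the enveloping algebra of a nilpotent Lie algebra has no zero divisors, and it therefore breaks down for Lie superalgebras.

\subsection{} A second complication for the {\em Lie superalgebra} $\gl(m|n)$ is that its Borel subalgebras are not all conjugate. Verma modules for different Borel subalgebras have the same characters, but different submodules. For the distinguished Borel subalgebra they are Kac modules and the socle remains simple, see \cite{CM} for the socles of Kac modules. For other Borel subalgebras this fails already for $\gl(1|2)$, and the known character formulae give no information on the socle.

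In \cite{BG}, Brundan and Goodwin studied the functor $H_0$ of {\em Whittaker coinvariants}, an analogue of Soergel's functor in \cite{Soergel}. It takes values in modules over the principal $W$-algebra, which was identified in \cite{BBG} with a truncated shifted Yangian for $\gl(1|1)$. They determined the image under $H_0$ of the Verma modules for the distinguished Borel subalgebra. In \cite[Question~1.3]{Hirota}, Hirota asked whether the image of a Verma module for an {\em arbitrary} Borel subalgebra can be described purely in terms of the Yangian. In \cite[Question~1.4]{Hirota} he asked for the socle of such a Verma module and of its image. We answer both questions, without any restriction on the highest weight.

\subsection{} A Borel subalgebra is an ordering of the $m$ even and $n$ odd coordinates of a weight. To this ordering and a highest weight we attach an explicit $\mC[z]$-module $V$ of dimension $m$, with a vector and a linear form. We show in Theorem~\ref{thmModel} that the Whittaker coinvariants of the Verma module are given by the exterior algebra $\Lambda V$. The odd generators of the Yangian act on it by multiplications and contractions. For the proof we let the highest weight vary and compare lattices in codimension one, a method familiar from \cite{AJS, Soergel}.

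The socle is described in Theorem~\ref{thmMain}. For each $c\in\mC$, the coordinates of the shifted highest weight which are equal to $c$ define a path, which goes up for an even and down for an odd coordinate. We close this path into a loop and successively remove its smallest oscillations. Their sizes form a partition $\pi$. The multiplicities in the socle are products of the numbers
$$s_k(\pi)\;=\;\dim\{\omega\in\Lambda^k\mC^{|\pi|}\;|\;y^j\cdot\omega=0\mbox{ for all }j\ge1\},$$
where $y$ is a nilpotent matrix of Jordan type $\pi$ and each matrix $y^j$ acts as a derivation. Every partition occurs in this way. In particular, the socle is simple if and only if each loop has at most one peak, whereas $\gl(m|m+1)$ has a Verma module with a socle of length $2^m$.

Two classical ideas enter the computation. The first is the decomposition of a linear system into controllable and observable parts, due to Kalman \cite{Kalman}. The second is the barcode of a function on the circle, in the sense of persistent homology \cite{ELZ}, which is our partition $\pi$. We prove the few facts we need about both.

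\subsection{} The paper is organised as follows. Section~\ref{secPrel} fixes notation and states the results we use from \cite{BBG,BG}. In Section~\ref{secSub} we show that $H_0$ preserves the socle of a Verma module. In Section~\ref{secExt} we construct modules for the $W$-algebra on exterior algebras and compute their socles. In Section~\ref{secModel} we identify the coinvariants of Verma modules with such modules. Section~\ref{secWords} contains the combinatorics of paths. In Section~\ref{secSocle} we prove the main theorem, and in Section~\ref{secMult} we evaluate the multiplicities in several cases.

\subsection{} We do not treat the other basic classical Lie superalgebras, since our argument depends on the presentation of the $W$-algebra in \cite{BBG}. We also point out that, while $s_k(\pi)$ is the nullity of an explicit integer matrix, we have a closed formula for it only when $\pi$ has at most two parts or all its parts equal $1$.

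\section{Preliminaries}\label{secPrel}
The ground field is $\mC$, and $0\in\mN$. Modules over superalgebras are $\mZ/2$-graded, and we do not distinguish between a module and its parity shift. We set $\fg=\gl(m|n)$ and $N=m+n$. Since $\gl(m|n)\cong\gl(n|m)$, we assume that $m\le n$.

\subsection{} We index the standard basis of $\mC^{m|n}$ by the even letters $1,\dots,m$ and the odd letters $\bar1,\dots,\bar n$. The dual of the diagonal subalgebra $\fh$ has the corresponding orthogonal basis $\delta_i,\delta_{\bar\jmath}$, with $(\delta_i,\delta_i)=1$ and $(\delta_{\bar\jmath},\delta_{\bar\jmath})=-1$. Let $\fb_{\oa}$, resp. $\fn$, be the subalgebra of upper, resp. strictly lower, triangular matrices in $\fg_{\oa}=\gl(m)\oplus\gl(n)$. Category $\cO$ consists of the finitely generated weight modules for $\fg$ which are locally finite for $\fb_{\oa}$.

A {\em shuffle} is a sequence $w$ containing each letter once, in which the even letters appear in increasing order, as do the odd letters. Shuffles are in bijection with the Borel subalgebras $\fb_w$ with even part $\fb_{\oa}$, and every Borel subalgebra is conjugate to one of these, see \cite[Chapter~3]{Musson}. A pair $(i,j)$ is an {\em inversion} of $w$ if $\bar\jmath$ precedes $i$. The {\em distinguished} shuffle $w_0$ is the one without inversions.

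\subsection{} A {\em tableau} is an element $A=(a_1,\dots,a_m\,|\,b_1,\dots,b_n)$ of $\mC^N$. We define $\rho,\lambda_A\in\fh^\ast$ by
$$(\rho,\delta_i)=1-i,\quad(\rho,\delta_{\bar\jmath})=j-m,\quad(\lambda_A+\rho,\delta_i)=a_i,\quad(\lambda_A+\rho,\delta_{\bar\jmath})=b_j.$$
We write $M^w(A)$ for the Verma module for $\fb_w$ with highest weight $\lambda_A-\sum(\delta_i-\delta_{\bar\jmath})$, where the sum is over the inversions of $w$. All Verma modules for $\fb_w$ are of this form, and the character of $M^w(A)$ does not depend on $w$. The simple top of $M^{w_0}(A)$ is denoted by $L(A)$. These are all the simple objects in $\cO$.

We call $A$ {\em antidominant} if $a_i-a_{i'}\notin\mZ_{>0}$ for $i<i'$ and $b_{j'}-b_j\notin\mZ_{>0}$ for $j<j'$. Two tableaux are {\em row equivalent} if they differ by a permutation of the $a_i$ and a permutation of the $b_j$. Each $A$ is row equivalent to precisely one antidominant tableau in $A+\mZ^N$.

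\subsection{}\label{secLower} For $c\in\mC$, let $t_c(A)$ be the minimum of $\#\{i\,|\,a_i=c\}$ and $\#\{j\,|\,b_j=c\}$. Thus $\sum_ct_c(A)$ is the degree of atypicality of $A$. Consider a family of integers $\theta=(\theta_c)_{c\in\mC}$ with $0\le\theta_c\le t_c(A)$. Simultaneously for all $c$, we replace $\theta_c$ of the entries $a_i=c$ and $\theta_c$ of the entries $b_j=c$ by $c-1$. We denote by $A[\theta]$ the antidominant tableau in $A+\mZ^N$ which is row equivalent to the result. Different $\theta$ yield different tableaux.

\subsection{}\label{secOdd} Assume that $i$ is immediately followed by $\bar\jmath$ in $w$, and let $w'$ be obtained by interchanging these letters. The highest weight $\lambda$ of $M^w(A)$ satisfies $(\lambda,\delta_i-\delta_{\bar\jmath})=a_i-b_j$. Applying the matrix units $E_{\bar\jmath i}$ and $E_{i\bar\jmath}$ to highest weight vectors gives the non-zero {\em odd reflection} morphisms
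\begin{equation}\label{eqOdd}
M^{w'}(A)\to M^w(A)\qquad\mbox{and}\qquad M^w(A)\to M^{w'}(A).
\end{equation}
Both compositions are multiplication by $a_i-b_j$.

\subsection{} As in \cite{BBG,BG}, we fix a good grading for the principal nilpotent element. It determines $s_+,s_-\in\mN$ with $s_++s_-=n-m$, a nilpotent subalgebra $\fm\subset\fg$ with $\fm_{\oa}=\fn$, and a character $\chi$ of $\fm$ which is non-degenerate on $\fn$. We set $\fm_\chi=\{x-\chi(x)\,|\,x\in\fm\}$ and define $\fn_\chi$ similarly. For any $\fg$-module $M$, the principal $W$-algebra $W$ acts naturally on
$$H_0(M)=M/\fm_\chi M.$$

\begin{prop}[J. Brown, J. Brundan, S. Goodwin \cite{BBG}]\label{propBBG}
The superalgebra $W$ has even generators $d_1^{(r)},d_2^{(r)}$ $(r>0)$ and odd generators $e^{(r)}$ $(r>s_+)$ and $f^{(r)}$ $(r>s_-)$. With $d_i(u)=1+\sum_rd_i^{(r)}u^{-r}$, its defining relations are $d_1^{(r)}=0$ for $r>m$ and
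\begin{gather*}
[d_i^{(r)},d_j^{(s)}]=[e^{(r)},e^{(s)}]=[f^{(r)},f^{(s)}]=0,\\
[e^{(r)},f^{(s)}]=\mbox{the coefficient of $u^{1-r-s}$ in }d_1(u)^{-1}d_2(u),\\
[d_i(u),e^{(s)}]=d_i(u)\sum_{k\ge0}e^{(s+k)}u^{-k-1},\qquad [d_i(u),f^{(s)}]=-\sum_{k\ge0}f^{(s+k)}u^{-k-1}\,d_i(u).
\end{gather*}
\end{prop}

\subsection{}\label{secHW} A {\em highest weight vector of type $A$} in a $W$-module is a vector which is annihilated by all $e^{(r)}$, and on which $d_1^{(r)}$ for $r\le m$, resp. $d_2^{(r)}$ for $r\le n$, acts as the $r$th elementary symmetric function of the $a_i$, resp. the $b_j$. By \cite{BBG}, the universal module $\overline M(A)$ generated by such a vector has dimension $2^m$ and a unique simple quotient $\overline L(A)$. Furthermore, $\overline L(A)\cong\overline L(B)$ if and only if $A$ and $B$ are row equivalent.

\begin{prop}[J. Brundan, S. Goodwin {\cite[Section~3]{BG}}]\label{propBG}
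The functor $H_0$ is exact on $\cO$ and $H_0(M^{w_0}(A))\cong\overline M(A)$. We have $H_0(L(A))\cong\overline L(A)$ if $A$ is antidominant, and $H_0(L(A))=0$ otherwise.
\end{prop}

It follows by comparing characters that $\dim H_0(M^w(A))=2^m$ for every shuffle $w$.

\section{Submodules and coinvariants}\label{secSub}
In this section we fix a tableau $A$ and a shuffle $w$, and set $M=M^w(A)$.

\begin{lemma}\label{lemLarge}
If $M'$ is a non-zero submodule of $M$, then $H_0(M')\ne0$.
\end{lemma}
\begin{proof}
We may assume that $M'\cong L(B)$. Since $M$ is free over the domain $U(\fn)$, the Gelfand-Kirillov dimension of $L(B)$ is $\dim\fn$. Now $L(B)$ is a quotient of the module induced from the simple $\fg_{\oa}$-module with highest weight $\lambda_B$. The latter must therefore also have Gelfand-Kirillov dimension $\dim\fn$, so it is a Verma module. By \cite[Section~4.8]{Humphreys}, this means that $B$ is antidominant.
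\end{proof}

\begin{lemma}\label{lemSub}
Every $W$-submodule of $H_0(M)$ is of the form $H_0(M')$, for a submodule $M'$ of $M$.
\end{lemma}
\begin{proof}
Let $M^\dagger$ be the right module of linear forms on $M$ which are annihilated by a power of $\fn_\chi$. As $\fm$ is nilpotent, $\fm_\chi$ acts locally nilpotently on $M^\dagger$ as well. We use two equivalences. By \cite{Kostant}, taking $\fn_\chi$-invariants is an equivalence from right $U(\fg_{\oa})$-modules with locally nilpotent $\fn_\chi$-action to modules over the centre $Z$ of $U(\fg_{\oa})$. By the super version of Skryabin's theorem, see \cite{Zhao} and \cite[Section~3]{BG}, the same holds for $\fm_\chi$, $U(\fg)$ and $W$. The images of $M^\dagger$ are $(M/\fn_\chi M)^\ast$ and $H_0(M)^\ast$.

On a block of category $\cO$ for $\fg_{\oa}$, the functor of $\fn_\chi$-coinvariants is isomorphic to $\Hom(P,-)$, with $P$ the antidominant projective module, see \cite{Backelin}. Moreover, $Z\to\End(P)$ is surjective by \cite{Soergel}. The weights of $M$ lie in one coset of $\mZ^N$, so the $\fg_{\oa}$-blocks which occur in $M$ have distinct central characters. Every $Z$-submodule of $M/\fn_\chi M$ is therefore the space of coinvariants of a $\fg_{\oa}$-submodule, {\it viz.} the sum of the images of the corresponding morphisms $P\to M$. By the first equivalence, every $\fg_{\oa}$-submodule of $M^\dagger$ is thus of the form $(M/M')^\dagger$, for a $\fg_{\oa}$-submodule $M'$.

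Now take a $W$-submodule $Y\subset H_0(M)$. By the second equivalence, its annihilator $Y^\perp$ is the space of $\fm_\chi$-invariants in a $\fg$-submodule $X\subset M^\dagger$. We have $X=(M/M')^\dagger$ as above. This remains true if we enlarge $M'$ to the common kernel of the elements of $X$, which is a $\fg$-submodule. Then $Y^\perp=H_0(M/M')^\ast$, so $Y=H_0(M')$.
\end{proof}

\begin{cor}\label{corSoc}
The socle of $M$ is a sum of modules $L(B)$ with $B\in A+\mZ^N$ antidominant. The multiplicity of such an $L(B)$ in $\soc M$ equals that of $\overline L(B)$ in $\soc H_0(M)$.
\end{cor}
\begin{proof}
Lemma~\ref{lemLarge} and Proposition~\ref{propBG} give the first claim and show that $H_0(\soc M)$ is semisimple. Conversely, a simple submodule $Y$ of $H_0(M)$ equals some $H_0(M')$, by Lemma~\ref{lemSub}. For any simple $L\subset M'$ we then have $0\ne H_0(L)\subset Y$. Hence $H_0(\soc M)=\soc H_0(M)$.
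\end{proof}

\section{Modules on exterior algebras}\label{secExt}

\subsection{}\label{secReal} Let $R$ be a commutative $\mC$-algebra and $A\in R^N$. We set
$$P(z)=\prod_{i=1}^m(z+a_i)\qquad\mbox{and}\qquad Q(z)=\prod_{j=1}^n(z+b_j),$$
and write $\res:R((z^{-1}))\to R$ for the coefficient of $z^{-1}$. A {\em realisation} of $A$ over $R$ is an $R[z]$-module $V$, free of rank $m$ over $R$, with $v\in V$ and $\ell\in V^\ast=\Hom_R(V,R)$ such that
$$\det(u-z\,|\,V)=P(u)\qquad\mbox{and}\qquad\ell(z^kv)=\res(z^kQ/P)\quad\mbox{for all }k\in\mN.$$
A morphism of realisations is an $R[z]$-linear map compatible with $v$ and $\ell$.

On the exterior algebra $\Lambda V$ over $R$ we have the multiplication $\varepsilon(x)$ by $x\in V$ and the contraction $\iota(\phi)$ with $\phi\in V^\ast$. We let $D(u)$ be the algebra automorphism of $\Lambda V[[u^{-1}]]$ which extends
$$\Gamma(u)=1-(u-z)^{-1}\;\in\;\End_R(V)[[u^{-1}]].$$

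\begin{prop}\label{propAction}
For any realisation $V$, there is an action of $W$ on $\Lambda V$ given by
\begin{align*}
d_1(u)&\mapsto u^{-m}P(u)D(u),& e^{(s_++1+k)}&\mapsto\iota(\ell\circ z^k),\\
d_2(u)&\mapsto u^{-n}Q(u)D(u),& f^{(s_-+1+k)}&\mapsto\varepsilon(z^kv).
\end{align*}
It is functorial in $V$ and commutes with base change.
\end{prop}
\begin{proof}
We check the relations in Proposition~\ref{propBBG}. By Jacobi's formula for the minors of an inverse matrix, $P(u)\Lambda^k((u-z)^{-1})$ is polynomial in $u$. Since $\Gamma(u)=(u-z-1)(u-z)^{-1}$, so is $P(u)D(u)$. Hence $d_1^{(r)}$ acts as zero for $r>m$. The relations in the first line are clear.

The supercommutator of $\iota(\ell\circ z^k)$ and $\varepsilon(z^lv)$ is $\res(z^{k+l}Q/P)$. This is the coefficient of $u^{-(k+l+1)-(n-m)}$ in $u^{m-n}Q(u)/P(u)$, as required in the second line. The last line follows from
$$\iota(\phi)D(u)=D(u)\iota(\phi\circ\Gamma(u)),\qquad D(u)\varepsilon(x)=\varepsilon(\Gamma(u)x)D(u)$$
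and $1-\Gamma(u)=\sum_{k\ge0}z^ku^{-k-1}$.
\end{proof}

\subsection{}\label{secKalman} For the remainder of this section we take $R=\mC$. For a finite dimensional $\mC[z]$-module $X$ we denote by $X_c$ the summand on which $z+c$ is nilpotent. Following \cite{Kalman}, we attach to a realisation $V$ the modules
$$C=\mC[z]v,\qquad K=\{x\in V\,|\,\ell(z^kx)=0\mbox{ for all }k\in\mN\},\qquad I=C\cap K,$$
and we set $\overline C=C/I$ and $\overline K=K/I$. For $p\in\mC[z]$ we have $pv\in K$ if and only if $pQ/P$ is a polynomial. So $\dim\overline C_c$ is the order of the pole of $Q/P$ at $-c$. As $\overline C$ embeds in $V/K$, we find $\dim K_c\le t_c(A)$.

\subsection{}\label{secs} For a partition $\pi=(\pi_1,\dots,\pi_r)$ we set $X_\pi=\bigoplus_i\mC[y]/(y^{\pi_i})$. For $j\ge1$, let $p_j$ be the derivation of $\Lambda X_\pi$ which extends $y^j$. We define
$$s_k(\pi)=\dim\{\omega\in\Lambda^kX_\pi\,|\,p_j\omega=0\mbox{ for all }j\ge1\}.$$
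The $p_j$ are commuting nilpotent operators, so $s_k(\pi)\ge1$ for $0\le k\le|\pi|$.

\begin{prop}\label{propSoc}
Set $\kappa_c=\dim I_c$ and let $\pi_c$ be the Jordan type of $z+c$ on $\overline K_c$. Then
$$\soc\Lambda V\;\cong\;\bigoplus_{k}\overline L(A[\kappa+k])^{\oplus\prod_cs_{k_c}(\pi_c)},$$
where $k=(k_c)_{c\in\mC}$ runs over the families of integers with $0\le k_c\le|\pi_c|$.
\end{prop}
\begin{proof}
The odd generators of $W$ span the operators $\varepsilon(C)$ and $\iota(K^\perp)$. The subspace $J=\varepsilon(I)+\iota((C+K)^\perp)$ of these operators anticommutes with all of them, and it is normalised by $D(u)$. So $J$ generates a nilpotent ideal in the image of $W$. The socle is therefore contained in the submodule annihilated by $J$, which is
$$\omega\wedge\Lambda(C+K)\;\cong\;\Lambda\overline C\otimes\Lambda\overline K,$$
where $\omega$ spans the top exterior power of $I$.

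The odd generators act on the first tensor factor. They generate $\End(\Lambda\overline C)$, because $K^\perp\to\overline C{}^\ast$ is surjective. The series $D(u)$ acts as $\det(\Gamma(u)|I)$ times the tensor product of its analogues for $\overline C$ and $\overline K$. The submodules are hence the spaces $\Lambda\overline C\otimes Y$, with $Y\subset\Lambda\overline K$ stable under the coefficients of $D(u)$. Now $\log D(u)$ is the derivation which extends
$$\log\Gamma(u)=-\sum_{r\ge1}\frac{(z+1)^r-z^r}{r}\,u^{-r}.$$
The coefficients of this series span $\mC[z]$. So the condition on $Y$ is stability under the derivations which extend the elements of $\mC[z]$. These commute, so the simple submodules correspond to the common eigenlines $Y$.

By the Chinese remainder theorem, these derivations are spanned by the degree operators and the operators $p_j$ on the individual factors of $\Lambda\overline K=\bigotimes_c\Lambda\overline K_c$. The common eigenspaces are thus labelled by the multidegrees $k=(k_c)$ and have dimension $\prod_cs_{k_c}(\pi_c)$. Let $x$ be an eigenvector of multidegree $k$. Then $\omega\wedge x$ lies in $\Lambda K$, so it is annihilated by all $e^{(r)}$, and $D(u)$ acts on it as
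$$\prod_c\left(\frac{u+c-1}{u+c}\right)^{\kappa_c+k_c}.$$
Here $\kappa_c+k_c\le\dim K_c\le t_c(A)$. Hence $\omega\wedge x$ is a highest weight vector of type $A[\kappa+k]$, which identifies the simple submodule it generates.
\end{proof}

\section{Coinvariants of Verma modules}\label{secModel}

\subsection{}\label{secT} Take $R$ and $A$ as in \ref{secReal}, and a shuffle $w$. Let $T^w(A)$ be the $R[z]$-module with generators $g_0,g_1,\dots,g_N$ and, for $1\le k\le N$, the relation
\begin{equation}\label{eqRel}
\begin{cases}g_k=(z+a_i)g_{k-1}&\mbox{if the $k$th letter of $w$ is $i$;}\\ g_{k-1}=(z+b_j)g_k&\mbox{if the $k$th letter of $w$ is $\bar\jmath$.}\end{cases}
\end{equation}
There is a unique $R[z]$-linear map $\tau:T^w(A)\to R((z^{-1}))$ with $\tau(g_N)=1$, and it satisfies $\tau(g_0)=Q/P$. We define
$$V^w(A)=T^w(A)/R[z]g_N,\qquad v=g_0,\qquad\ell=\res\circ\,\tau.$$

Set $\gamma_i=g_{k-1}$ if the $k$th letter of $w$ is $i$, and $\gamma_{m+1}=0$. We use the relations of the second kind to eliminate generators. This presents $V^w(A)$ by the generators $\gamma_1,\dots,\gamma_m$ and relations $(z+a_i)\gamma_i=Q_i(z)\gamma_{i+1}$, for certain polynomials $Q_i$. Consequently, the $\gamma_i$ form an $R$-basis, in which $z$ is triangular with diagonal entries $-a_i$. Hence $V^w(A)$ is a realisation of $A$, and its construction commutes with base change. For the distinguished shuffle we have $V^{w_0}(A)=R[z]/(P)$ with $v=1$.

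\begin{thm}\label{thmModel}
For every shuffle $w$ and $A\in\mC^N$, there is an isomorphism of $W$-modules
$$H_0(M^w(A))\;\cong\;\Lambda V^w(A).$$
\end{thm}

\subsection{}\label{secFamily} We will prove this for all $A$ at once. Let $S$ be the polynomial ring in variables $\mathbf a_1,\dots,\mathbf a_m,\mathbf b_1,\dots,\mathbf b_n$, which are the entries of $\mathbf A\in S^N$. The Verma module $M^w(\mathbf A)$ over $U(\fg)\otimes S$ and the morphisms \eqref{eqOdd} are defined as before. We consider the $W\otimes S$-modules
$$E^w=H_0(M^w(\mathbf A))\qquad\mbox{and}\qquad F^w=\Lambda V^w(\mathbf A).$$
Their fibres at $A\in\mC^N$ are the two modules in Theorem~\ref{thmModel}. As $M^w(\mathbf A)$ is finitely generated over $U(\fn)\otimes S$, the module $E^w$ is finitely generated over $S$. All its fibres have dimension $2^m$, so it is projective over $S$. We will use that a finitely generated projective $S$-module is the intersection of its localisations at the primes of height one.

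\begin{lemma}\label{lemBase}
We have $E^{w_0}\cong F^{w_0}$.
\end{lemma}
\begin{proof}
Since $v$ generates $V^{w_0}(\mathbf A)$, the element $1$ generates $F^{w_0}$. In the fibre at $A$ it is a highest weight vector of type $A$. That fibre has dimension $2^m$, so it is $\overline M(A)$. In particular, $d_1^{(1)}-\sum_ia_i$ acts on $\overline M(A)$ diagonalisably, as $-k$ on the $k$th exterior power, and its kernel is the highest weight line.

By Proposition~\ref{propBG}, the operator $x=d_1^{(1)}-\sum_i\mathbf a_i$ on $E^{w_0}$ thus satisfies $x(x+1)\cdots(x+m)=0$, as it does so in every fibre. Its kernel is a direct summand of rank one, hence free. A basis element $\xi$ of the kernel is a generating highest weight vector in every fibre, so it generates $E^{w_0}$. An element of $W\otimes S$ annihilates $\xi$ if and only if it annihilates the highest weight vector of each $\overline M(A)$. The same is true for $1\in F^{w_0}$, which proves the lemma.
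\end{proof}

\subsection{} In the next two lemmata we take $w,w',i,j$ as in \ref{secOdd}. We set $t=\mathbf a_i-\mathbf b_j$ and $\fp=(t)$, and let $\Bbbk$ be the residue field of $S$ at $\fp$.

\begin{lemma}\label{lemF}
\begin{enumerate}
\item There is an embedding $F^{w'}\subset F^w$ with $tF^w\subsetneq F^{w'}\subsetneq F^w$.
\item The $W\otimes\Bbbk$-module $F^w\otimes_S\Bbbk$ has precisely one proper non-zero submodule.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $i$ be the $k$th letter of $w$, and mark the generators for $w'$ with a prime. The assignments
$$g_k\mapsto(z+\mathbf a_i)(z+\mathbf b_j)g'_k\qquad\mbox{and}\qquad g_l\mapsto g'_l\quad\mbox{for }l\ne k$$
respect \eqref{eqRel} and give a morphism of realisations $V^w(\mathbf A)\to V^{w'}(\mathbf A)$. It sends $\gamma_l$ to $\gamma'_l$ for $l\ne i$, and $\gamma_i$ to
$$(z+\mathbf b_j)\gamma_i'\;\in\;-t\gamma_i'+\textstyle\sum_{l>i}S\gamma'_l.$$
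So it is injective, and its image is spanned by $t\gamma'_i$ and the $\gamma'_l$ with $l\neq i$. We obtain strict inclusions $tF^w\subsetneq tF^{w'}\subsetneq F^w$. As $tF^{w'}\cong F^{w'}$, this proves part~(1).

We can pass from $w_0$ to $w$ by creating one inversion at a time, and $(i,j)$ is not among them. The corresponding morphisms of realisations are invertible at $\fp$. So in part~(2) we may replace $V^w(\mathbf A)\otimes_S\Bbbk$ by $\Bbbk[z]/(P)$. The roots of $P$ in $\Bbbk$ are distinct, so $v=v_1+\dots+v_m$ for an eigenbasis with $zv_l=-\mathbf a_lv_l$. We have $\ell(v_l)=Q(-\mathbf a_l)/P'(-\mathbf a_l)$, which is zero only for $l=i$. The odd generators of $W$ therefore span all $\varepsilon(v_l)$ and the $\iota(v_l^\ast)$ with $l\ne i$. The only proper non-zero subspace stable under these is the image of $\varepsilon(v_i)$, which is stable under $D(u)$ as well.
\end{proof}

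\begin{lemma}\label{lemE}
There is an embedding $E^{w'}\subset E^w$ with $tE^w\subsetneq E^{w'}\subsetneq E^w$.
\end{lemma}
\begin{proof}
Applying $H_0$ to \eqref{eqOdd} gives morphisms $E^{w'}\to E^w$ and $E^w\to E^{w'}$, with both compositions equal to $t$. They are hence injective, and it remains to show that neither is an isomorphism. Specialise to some $A$ with $a_i=b_j$. By Lemma~\ref{lemLarge} and exactness of $H_0$, both specialisations are non-zero. Their composition is zero, so neither is invertible.
\end{proof}

\begin{pfModel}
We prove that $E^w\cong F^w$ by induction on the number of inversions, starting from Lemma~\ref{lemBase}. Assume that the claim is true for $w$, and take $w'$ as above. By Lemmata~\ref{lemF}(1) and~\ref{lemE}, we can view $E^{w'}$ and $F^{w'}$ as submodules which lie strictly between $tF^w$ and $F^w$. These four modules are projective over $S$ and they coincide at all primes of height one except $\fp$. The inclusions therefore remain strict after localising at $\fp$. By Lemma~\ref{lemF}(2), there is only one submodule strictly between $tF^w_{\fp}$ and $F^w_{\fp}$. Hence $E^{w'}$ and $F^{w'}$ coincide at $\fp$ too, so they are equal.

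The theorem follows by taking the fibre at $A$.\qed
\end{pfModel}

\section{Words and partitions}\label{secWords}

\subsection{}\label{secpi} Let $\sigma$ be a word of length $l$ in the symbols $+$ and $-$. For $0\le k\le l$, the {\em height} $h_k$ is the number of symbols $+$ minus the number of symbols $-$ among the first $k$ symbols. We set
$$\kappa(\sigma)=\max_k h_k-\max(h_0,h_l).$$
The {\em closure} of $\sigma$ is the cyclic word obtained by appending $|h_l|$ copies of the symbol which occurs less often. A {\em run} in a cyclic word is a maximal string of equal symbols.

We define a partition $\pi(\sigma)$ by the following procedure, applied to the closure. If there are at most two runs, stop. Otherwise, choose a run of minimal length $r$, record $r$ as a part of $\pi(\sigma)$, delete this run along with the $r$ symbols which follow it, and repeat. The proof of Proposition~\ref{propWords} will show that the result is independent of the choices.

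\subsection{} For a shuffle $w$, a tableau $A$ and $c\in\mC$, we define the word $\sigma_c=\sigma_c(w,A)$. It is obtained from $w$ by writing $+$ for each letter $i$ with $a_i=c$, writing $-$ for each letter $\bar\jmath$ with $b_j=c$, and omitting all other letters.

\begin{prop}\label{propWords}
For $V=V^w(A)$, with notation as in \ref{secKalman}, we have $\dim I_c=\kappa(\sigma_c)$ and the Jordan type of $z+c$ on $\overline K_c$ is $\pi(\sigma_c)$.
\end{prop}
\begin{proof}
The $\mC[z]$-module $T=T^w(A)$ has rank one, so $\ker\tau$ is its torsion submodule $\tors T$. The preimage of $K$ in $T$ is $\tau^{-1}(\mC[z])=\tors T\oplus\mC[z]g_N$, and the preimage of $C$ is $T'=\mC[z]g_0+\mC[z]g_N$. Hence the inclusion $I\subset K$ is isomorphic to $\tors T'\subset\tors T$.

We localise at the maximal ideal generated by $y=z+c$. In the relations \eqref{eqRel} which belong to letters omitted from $\sigma=\sigma_c$, the factor becomes a unit. After eliminating and rescaling generators, we may thus replace $T$ by the $\mC[y]$-module with generators $g_0,\dots,g_l$ and relations $g_k=yg_{k-1}$ or $g_{k-1}=yg_k$, according to whether the $k$th symbol of $\sigma$ is $+$ or $-$. Then $T'$ is generated by $g_0$ and $g_l$.

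This module is graded, with $y$ in degree $1$ and $g_k$ in degree $h_k$. The relations in degree $h$ identify the elements $y^{h-h_k}g_k$ for consecutive $k$. So the part of degree $h$ has a basis labelled by the maximal intervals in $\{k\,|\,h_k\le h\}$. With $h^\ast=\max(h_0,h_l)$, the module $\tors T'$ is generated by
$$x=y^{h^\ast-h_0}g_0-y^{h^\ast-h_l}g_l.$$
We have $y^jx=0$ if and only if $0$ and $l$ lie in the same interval for $h=h^\ast+j$, which means $j\ge\kappa(\sigma)$. This proves the first claim.

As $x$ is a torsion element, $\overline K_c$ is the torsion submodule of $T/\mC[y]x$. The latter module is defined by the same relations as $T$, but for the closure of $\sigma$, with generators arranged on a circle. If $\sigma$ is empty there is nothing to prove. Otherwise we can keep only the generators at the local minima of the height. Each local maximum then gives one relation $y^rg=y^{r'}g'$, where $g,g'$ belong to the two neighbouring minima and $r,r'$ are the lengths of the runs which lead to them. If there are only two runs, the relation is trivial and the module is free.

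Assume that there are at least four runs and take one of minimal length $r$. Let $g$ be the generator at its lower end. It occurs in precisely two relations,
$$y^rg=y^{r'}g'\qquad\mbox{and}\qquad y^{r''}g=y^{r'''}g'',$$
where $r',r''\ge r$ are the lengths of the two adjacent runs, and $g',g''$ differ from $g$. We replace the generator $g$ by $\tilde g=g-y^{r'-r}g'$. The relations become
$$y^r\tilde g=0\qquad\mbox{and}\qquad y^{r'+r''-r}g'=y^{r'''}g''.$$
So $\mC[y]/(y^r)$ splits off. The complement is the module for the cyclic word in which the three runs are replaced by one run of length $r'+r''-r$. This is one step of the procedure in \ref{secpi}, so the second claim follows by induction.
\end{proof}

\section{The socle}\label{secSocle}

\subsection{} We can now state the main result. We use the tableaux $A[\theta]$ from \ref{secLower} and the numbers $s_k(\pi)$ from \ref{secs}.

\begin{thm}\label{thmMain}
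Consider a shuffle $w$ and a tableau $A\in\mC^N$. For $c\in\mC$, set $\kappa_c=\kappa(\sigma_c)$ and $\pi_c=\pi(\sigma_c)$, with $\sigma_c=\sigma_c(w,A)$. Then
$$\soc M^w(A)\;\cong\;\bigoplus_kL(A[\kappa+k])^{\oplus\prod_cs_{k_c}(\pi_c)},$$
where $k=(k_c)_{c\in\mC}$ runs over the families of integers with $0\le k_c\le|\pi_c|$. The same formula, with $\overline L$ instead of $L$, gives the socle of $H_0(M^w(A))$.
\end{thm}

\begin{pfMain}
The formula for $H_0(M^w(A))$ follows from Theorem~\ref{thmModel} and Propositions~\ref{propSoc} and~\ref{propWords}. The formula for $M^w(A)$ then follows from Corollary~\ref{corSoc}.\qed
\end{pfMain}

\begin{cor}\label{corSimple}
The socle of $M^w(A)$ is simple if and only if, in each word $\sigma_c$, the copies of the more frequent symbol are consecutive. If both symbols occur equally often, this is required for at least one of them. In that case the socle is $L(A[\kappa])$.
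\end{cor}
\begin{proof}
As $s_k(\pi)\ge1$ for $0\le k\le|\pi|$, the socle is simple if and only if all $\pi_c$ are empty. This means that the closure of each $\sigma_c$ has at most two runs, which is the stated condition.
\end{proof}

\begin{cor}\label{corBound}
If $A$ has degree of atypicality $d$, then the length of $\soc M^w(A)$ is at most $2^d$.
\end{cor}
\begin{proof}
We have $\sum_ks_k(\pi_c)\le2^{|\pi_c|}$, and $|\pi_c|\le t_c(A)$ by \ref{secKalman}.
\end{proof}

For the distinguished shuffle, each $\sigma_c$ is of the form $+\cdots+-\cdots-$. We thus recover that the socle of $M^{w_0}(A)$ is simple, and find that it is $L(A[\theta])$ with $\theta_c=t_c(A)$.

\section{The multiplicities}\label{secMult}

We conclude with some information on the numbers $s_k(\pi)$.

\begin{prop}\label{propValues}
\begin{enumerate}
\item If $\pi=(1^r)$, then $s_k(\pi)=\binom rk$.
\item If $\pi=(\pi_1,\pi_2)$ with $\pi_1\ge\pi_2\ge0$, then
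$$s_k(\pi)=\sum_{\substack{k_1+k_2=k\\0\le k_i\le\pi_i}}\binom{\min(k_1,\pi_2-k_2)+\min(k_2,\pi_1-k_1)}{\min(k_1,\pi_2-k_2)}.$$
\item Every partition is of the form $\pi(\sigma_c(w,A))$, for suitable $m=n$, $w$ and $A$.
\end{enumerate}
\end{prop}
\begin{proof}
In part~(1) all $p_j$ are zero.

For part~(2), we identify $\mC[p_1,p_2,\dots]$ with the Hopf algebra $\mathrm{Sym}$ of symmetric functions, by viewing $p_j$ as a power sum. Since $X_\pi$ is isomorphic to its transpose, $s_k(\pi)$ is also the dimension of $\Lambda^kX_\pi/\sum_jp_j\Lambda^kX_\pi$. By the bialternant formula, $\Lambda^k(\mC[y]/(y^r))\cong\mathrm{Sym}/I_{k,r-k}$. Here $I_{a,b}$ is spanned by the Schur functions whose diagram has more than $a$ rows or more than $b$ columns. The coinvariants of $\mathrm{Sym}/I_{a,b}\otimes\mathrm{Sym}/I_{a',b'}$ form the quotient of $\mathrm{Sym}$ by $I_{a,b}$ and the image of $I_{a',b'}$ under the antipode, which is $I_{b',a'}$. This quotient has a basis labelled by the diagrams with at most $\min(a,b')$ rows and at most $\min(b,a')$ columns. Summing over $k_1+k_2=k$ gives the formula.

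For part~(3), take $\pi_1\ge\dots\ge\pi_r$. Let $A=0$, and choose $w$ such that the successive runs of $\sigma_0$ have lengths $\pi_1,\pi_1,\pi_1,\pi_1,\pi_2,\pi_2,\dots,\pi_r,\pi_r$. The procedure in \ref{secpi} removes the last two runs in each step.
\end{proof}

\begin{ex}
Take $\fg=\gl(m|m+1)$, the shuffle $w=(\bar1,1,\bar2,2,\dots,m,\overline{m+1})$, for which all simple roots are odd, and $A=0$. Then $\sigma_0$ is the alternating word which begins and ends with $-$. We find $\kappa_0=0$ and $\pi_0=(1^m)$, so
$$\soc M^w(0)\;\cong\;\bigoplus_{k=0}^mL(B_k)^{\oplus\binom mk},\qquad B_k=(\underbrace{-1,\dots,-1}_{k},0,\dots,0\,|\,0,\dots,0,\underbrace{-1,\dots,-1}_{k}).$$
The bound in Corollary~\ref{corBound} is thus attained. Each $L(B_k)$ is the top of a Verma module for $\fb_w$. Hence a space of homomorphisms between two Verma modules for $\fb_w$ can have dimension at least $\binom{m}{\lfloor m/2\rfloor}$.
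\end{ex}

\begin{rem}
By Newton's identities, the space of dimension $s_k(\pi)$ in \ref{secs} is the solution space of the {\em shuffle equations} of the nilpotent operator $y$. These linear equations are studied in \cite{MWY,HNSS}, in relation to affine Grassmannians and to the variety of $y$-stable subspaces. By Theorem~\ref{thmMain} and Proposition~\ref{propValues}(3), the dimension of each such solution space is a multiplicity in the socle of a Verma module.
\end{rem}

\begin{thebibliography}{HNSS}

\bibitem[AJS]{AJS} H.H.~Andersen, J.C.~Jantzen, W.~Soergel. Representations of quantum groups at a $p$th root of unity and of semisimple groups in characteristic $p$: independence of $p$. Ast\'erisque 220 (1994).

\bibitem[Ba]{Backelin} E.~Backelin. Representation of the category $\cO$ in Whittaker categories. Internat. Math. Res. Notices 1997, no.~4, 153--172.

\bibitem[BBG]{BBG} J.~Brown, J.~Brundan, S.M.~Goodwin. Principal $W$-algebras for $GL(m|n)$. Algebra Number Theory 7 (2013), 1849--1882.

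\bibitem[BG]{BG} J.~Brundan, S.M.~Goodwin. Whittaker coinvariants for $GL(m|n)$. Adv. Math. 347 (2019), 273--339.

\bibitem[CM]{CM} C.-W.~Chen, V.~Mazorchuk. Simple supermodules over Lie superalgebras. Trans. Amer. Math. Soc. 374 (2021), 899--921.

\bibitem[ELZ]{ELZ} H.~Edelsbrunner, D.~Letscher, A.~Zomorodian. Topological persistence and simplification. Discrete Comput. Geom. 28 (2002), 511--533.

\bibitem[HNSS]{HNSS} M.A.~Hahn, G.~Nebe, M.~Stanojkovski, B.~Sturmfels. Subspaces fixed by a nilpotent matrix. Orbita Math. 1 (2024).

\bibitem[Hi]{Hirota} S.~Hirota. Some closed formulas for super Kazhdan-Lusztig polynomials. arXiv:2603.01390.

\bibitem[Hu]{Humphreys} J.E.~Humphreys. Representations of semisimple Lie algebras in the BGG category $\cO$. Graduate Studies in Mathematics 94, American Mathematical Society, 2008.

\bibitem[Ka]{Kalman} R.E.~Kalman. Mathematical description of linear dynamical systems. J. SIAM Control Ser.~A 1 (1963), 152--192.

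\bibitem[Ko]{Kostant} B.~Kostant. On Whittaker vectors and representation theory. Invent. Math. 48 (1978), 101--184.

\bibitem[Mu]{Musson} I.M.~Musson. Lie superalgebras and enveloping algebras. Graduate Studies in Mathematics 131, American Mathematical Society, 2012.

\bibitem[MWY]{MWY} D.~Muthiah, A.~Weekes, O.~Yacobi. The equations defining affine Grassmannians in type $A$ and a conjecture of Kreiman, Lakshmibai, Magyar, and Weyman. Int. Math. Res. Not. IMRN (2022).

\bibitem[So]{Soergel} W.~Soergel. Kategorie $\cO$, perverse Garben und Moduln \"uber den Koinvarianten zur Weylgruppe. J. Amer. Math. Soc. 3 (1990), 421--445.

\bibitem[Zh]{Zhao} L.~Zhao. Finite $W$-superalgebras for queer Lie superalgebras. J. Pure Appl. Algebra 218 (2014), 1184--1194.

\end{thebibliography}

\end{document}
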